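# Two-form hair and the separation of charges by light bending in dyonic Kalb–Ramond gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study light bending by static dyonic black holes in Kalb–Ramond gravity, whose electric and magnetic charges have been regarded as indistinguishable by lensing. The metric behind that conclusion violates the angular component of the two-form equation when both charges are nonzero. Keeping the same couplings and imposing the vacuum norm with a linear Lagrange multiplier, we construct dyons that satisfy all the field equations. At small positive coupling they exist for all nonextremal, unequal normalized charges; for small charges the coupling may have either sign. Their two-form hair survives as the coupling tends to zero, and the limiting metric, given by one quadrature, is not Reissner–Nordström. In the weak-deflection regime, we obtain the fourth-order bending coefficient at arbitrary coupling. The deflection function then determines the mass, the conical parameter and both charges, up to signs and an exchange that is an exact symmetry of the metric. In the strong-deflection regime, the hair enters at the same order as the squared charge. For small charges we invert the shadow size, flux ratio and winding delay in closed form.

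## I. Introduction

The positions, brightness and arrival times of lensed images record the geometry of a compact object. Distant rays measure the asymptotic expansion of the metric [1], while rays that wind around the photon sphere measure the size and instability of that orbit [2–4]. For a given family of black holes, one would like to know which parameters these data determine.

A Kalb–Ramond two-form [5] with a nonzero vacuum value breaks local Lorentz symmetry spontaneously [6]. Its curvature coupling leads to asymptotically conical black holes, both neutral [7] and electrically charged [8]. Lin, Liu and Liu proposed a dyonic extension [9], which has since been used to study perturbations, quasiperiodic oscillations and photon rings [10–12].

Araújo Filho analyzed the weak and strong lensing of that geometry [13]. He found combinations of observables that separate the Lorentz-violating parameter $\ell$ from one effective charge. The electric charge $Q$ and the magnetic charge $p$ could not be separated, because the metric contains only a weighted sum of their squares.

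Two-forms can also have an angular component. In the free theory it is the axionic charge of Bowick *et al.* [14], which leaves the metric unchanged. It also appears as a free constant for a symmetry-breaking test field on Schwarzschild spacetime [15]. Dyons are known to source secondary axion hair through the product of their charges [16,17]. Consistency conditions for ModMax dyons in Kalb–Ramond gravity, including the use of a linear multiplier, are discussed in Ref. [18].

In this work, we show that a dyon of the theory of Ref. [9] must carry an angular component, and we solve for it together with its backreaction. The resulting metric depends on $|Qp|$ as well as on the effective charge. This lifts the continuous degeneracy of Ref. [13] with the same probe, namely test radiation following metric null geodesics. It also changes the interpretation of the observables introduced there at leading order in the charges.

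Section II constructs the black holes. Sections III and IV treat weak and strong deflection. Section V gives the reconstruction of the charges and its effect on shadow bounds, and Sec. VI concludes.

## II. The dyonic black hole and its two-form hair

### A. The angular field equation

In geometrized units, with $\kappa=8\pi$, the action of Refs. [9,13] is

$$
S=\int d^4x\sqrt{-g}\left\{\frac{R+\xi B^{\mu\rho}B^{\nu}{}_{\rho}R_{\mu\nu}-(1+\gamma_2B^2)F^2-\gamma_1(B\cdot F)^2}{2\kappa}-\frac{H^2}{12}-V(X)\right\}. \tag{1}
$$

Here $H=dB$, $X=B^2+b_0^2$, and products denote full index contractions. The couplings obey $\gamma_1+\gamma_2=\xi/2$ and $\gamma_2=\xi/(4\ell-2)$, where $\ell=\xi b_0^2/2$. We assume $0<|\ell|<1/2$ and write

$$
a=\frac1{1-\ell},\qquad c_\ell=\frac{1-\ell}{1-2\ell},\qquad k=a|\ell|,\qquad \varsigma=\operatorname{sgn}\xi,\qquad \epsilon=\frac{|\xi|}{\kappa}.
$$

Thus $a=1+\varsigma k$ and $\gamma_1=\xi c_\ell$, and $1+\gamma_2B^2=c_\ell$ when $X=0$.

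The configuration of Ref. [9] has only the component $B_{tr}$, and its metric function is

$$
f=a-\frac{2M}{r}+\frac{\mathcal C}{r^2},\qquad \mathcal C=q_e^2+q_m^2,\qquad q_e=\frac{|Q|}{1-\ell},\qquad q_m=\frac{|p|}{\sqrt{1-2\ell}}. \tag{2}
$$

The two-form equation, Eq. (2.12) of that reference, is

$$
\nabla^\alpha H_{\mu\nu\alpha}-\Big(4V'+\frac{2\gamma_2}{\kappa}F^2\Big)B_{\mu\nu}-\frac{\xi}{\kappa}\big(R_{\mu\alpha}B_\nu{}^\alpha-R_{\nu\alpha}B_\mu{}^\alpha\big)=\frac{2\gamma_1}{\kappa}(B\cdot F)F_{\mu\nu}. \tag{3}
$$

Consider its $\vartheta\phi$ component. The left side vanishes, because $H=0$ and $B$ has no angular index. The right side is a nonzero multiple of $\gamma_1b_0Qp\sin\vartheta/r^2$. Hence, *for any potential, this configuration is not a solution when $Qp\neq0$.*

The purely electric and purely magnetic cases are unaffected. An added coupling $(B\cdot{*B})(F\cdot{*F})$ could cancel the source, but it would define a different theory.

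### B. The reduced system

The most general spherically symmetric fields are $ds^2=g_{ij}dx^idx^j+r^2d\Omega^2$ and, in an orthonormal frame,

$$
B=b_e\,e^0\wedge e^1+b_m\,e^2\wedge e^3,\qquad F=E\,e^0\wedge e^1+\frac{p}{r^2}\,e^2\wedge e^3 .
$$

The rotation group is compact, so the action reduced on these fields yields all the field equations [19].

We retain the vacuum condition $X=0$ and impose it through $V=\lambda X$, the multiplier potential also used in Ref. [9]. Then $b_e=(b_0^2/2+b_m^2)^{1/2}>0$, and the $b_e$ equation only determines $\lambda$.

Put $u=\xi b_e^2$ and $v=\xi b_m^2$, so that $u-v=\ell$. The traces of the Ricci tensor over the orbit space and over the sphere are $R_2-2\Box r/r$ and $2[1-r\Box r-(\nabla r)^2]/r^2$. They enter Eq. (1) with weights $1-u$ and $1+v$. After an integration by parts, the curvature terms of $2\kappa r^2$ times the Lagrangian become

$$
(1-u)\big[r^2R_2+2(\nabla r)^2\big]+2(1+v).
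$$

The two-form kinetic term is $-\kappa[\nabla(r^2b_m)]^2/r^2$, and the electromagnetic terms are

$$
2c_\ell\Big[(1-2u)r^2E^2+4\xi b_eb_mEp-(1+2v)\frac{p^2}{r^2}\Big].
$$

The conserved electric charge is $Q=c_\ell[(1-2u)r^2E+2\xi b_eb_mp]$. Subtracting $4QE$ and eliminating $E$ turns the last expression into

$$
-\frac{2\,[(1-\ell)(1-2\ell)\,\mathcal C-4\xi b_eb_mQp]}{r^2(1-2u)}.
$$

For $Qp\ne0$, define

$$
y=\operatorname{sgn}(\xi Qp)\sqrt{a|\xi|}\,b_m,\quad \psi=r^2y,\quad z=\varsigma y^2,\quad h(y)=y\sqrt{k+y^2},\quad \mathcal P=\frac{|Qp|}{1-2\ell}.
$$

Dividing the sum of the three contributions by $1-\ell$ gives

$$
\mathcal L=(1-z)\big[r^2R_2+2(\nabla r)^2\big]-\frac{(\nabla\psi)^2}{\epsilon r^2}+2W,\qquad
W=a+z-\frac{\mathcal C-4\mathcal P h(y)}{r^2(1-2c_\ell z)}. \tag{4}
$$

The charges enter only through $\mathcal C$ and $\mathcal P=q_eq_m/\sqrt{1-k^2}$. The metric is therefore exactly invariant under changes of their signs and under $q_e\leftrightarrow q_m$.

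Equation (4) is a two-dimensional dilaton gravity [20]. We simplify it by setting $\rho^2=(1-z)r^2$ and $g_{ij}=\hat g_{ij}/(1+z)$. Since $\psi/\rho^2=y/(1-z)$, we have

$$
dz=\frac{2z(1-z)}{1+z}\,(d\ln\psi-2\,d\ln\rho). \tag{5}
$$

The Weyl rescaling adds $-2\rho\hat\nabla\rho\cdot\hat\nabla z/(1+z)$ to the kinetic terms. By Eq. (5), the mixed terms then cancel, leaving

$$
\mathcal L=\rho^2\hat R_2+2(1-J)(\hat\nabla\rho)^2-\frac{\Gamma}{\epsilon}(\hat\nabla\psi)^2+2\hat W,
$$

where

$$
J=\frac{4z^2}{(1+z)^2},\qquad \Gamma=\frac{1-z}{\rho^2}\Big[1-\frac{2\epsilon(1-z)y^2}{(1+z)^2}\Big],
$$

$$
\hat W=\frac{W}{1+z}=a-\frac{ky^2}{1+z}-\frac{\Lambda\,(\mathcal C-4\mathcal Ph)}{\rho^2},\qquad \Lambda=\frac{1-z}{(1+z)(1-2c_\ell z)}. \tag{6}
$$

For a static metric,

$$
ds^2=\frac1{1+z}\Big(-\frac{nG}{\rho}dt^2+\frac{\rho n}{G}d\rho^2\Big)+\frac{\rho^2}{1-z}d\Omega^2, \tag{7}
$$

the Lagrangian is, up to a total derivative, twice $G[(\ln n)'-J/\rho-\Gamma\psi'^2/(2\epsilon\rho)]+n\hat W$. Its equations are

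$$
(\ln n)'=\frac J\rho+\frac{\Gamma\psi'^2}{2\epsilon\rho},\qquad G'=n\hat W,\qquad \Pi'=\epsilon\,\mathcal S_0+\frac{G\Gamma_\psi\psi'^2}{2\rho}, \tag{8}
$$

with

$$
\Pi=\frac{G\Gamma\psi'}{\rho},\qquad \mathcal S_0=\frac{GJ_\psi}{\rho}-n\hat W_\psi .
$$

Subscripts $\psi$ denote derivatives at fixed $\rho$. The remaining metric equation follows from the Bianchi identity. At $\psi=0$ the first two equations give Eq. (2), whereas $\mathcal S_0=-4\sqrt k\,\mathcal P/\rho^4\neq0$. This is the obstruction found in Eq. (3).

By a *black hole* we mean a solution on $\rho\ge\rho_h$ with the following properties:

- $G$ has a simple zero at $\rho_h$ and is positive outside.
- $\psi$ is $C^1$ up to the horizon, with $|z|<1$ and $2c_\ell z<1$.
- At infinity, $n\to1$ and $\psi'=O(\rho^{-1/2})$. This excludes the mode $\psi\sim\rho^3$, along which $B$ grows.

The mass parameter is defined by $G=a\rho-2M+o(1)$.

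### C. The weak-coupling geometry

As $\epsilon\to0$, the last equation in (8) suggests a constant $\psi$. For constant $\psi$, the first two equations and Eq. (5) give $n=\sqrt{1-z^2}$ and $n\,d\rho=(1+z)^{3/2}dr$. The metric becomes

$$
ds^2=-A\,dt^2+\frac{1+z}{A}dr^2+r^2d\Omega^2,\qquad
A=\frac{1}{r\sqrt{1+z}}\int_{r_h}^r\sqrt{1+z}\;W\,dr,\qquad z=\frac{\varsigma\psi^2}{r^4}. \tag{9}
$$

For the rest of this section we set $\rho_h=1$. The mass of Eq. (9) is given by

$$
2M=\mathcal M(\psi)=a+\int_1^\infty(a-n\hat W)\,d\rho .
$$

Using $J/\rho=(\ln n)'$ and integrating by parts, we find

$$
\int_1^\infty\mathcal S_0\,d\rho=-\int_1^\infty\partial_\psi(n\hat W)\,d\rho=\mathcal M'(\psi). \tag{10}
$$

Because $\Pi$ vanishes at the horizon and at infinity, the hair should make $\mathcal M$ stationary. We now exhibit two parameter ranges in which $\mathcal M$ has a local minimum $\psi_0>0$ with $W>0$ outside and on the horizon. Both include the limiting value $\ell=0$. Since $\mathcal M$ is analytic and nonconstant for $\psi>0$, its derivative changes sign at any such minimum.

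**Range I: $\varsigma=1$, $0\le\ell<1/2$, $Qp\ne0$, $q_e\neq q_m$ and $\mathcal C<a\rho_h^2$.** The last inequality is the nonextremality condition of Eq. (2).

The function $\mathcal M$ initially decreases from $\mathcal M(0)=a+\mathcal C$. Indeed, $\mathcal M'(0)=-4\sqrt k\,\mathcal P/3$ for $k>0$, while $\mathcal M=\mathcal M(0)-4\mathcal P\psi^2/5+O(\psi^4)$ for $k=0$.

At $z=1/(2c_\ell)=(1-k)/2$ we have $\mathcal C-4\mathcal Ph=(q_e-q_m)^2>0$. Hence $\mathcal M$ diverges logarithmically to $+\infty$ as the horizon value $z_h$ approaches $1/(2c_\ell)$. The minimum is therefore attained at an interior point $\psi_0$.

To prove $W>0$, write $n\hat W=\omega_0-\omega_1/\rho^2$, where $\omega_0=(a+z)\sqrt{(1-z)/(1+z)}\le a$. Put

$$
I_0=\int_1^\infty(a-\omega_0)\,d\rho\ge0,\qquad I_1=\int_1^\infty\frac{\omega_1}{\rho^2}\,d\rho .
$$

Both $\omega_i$ depend only on $\psi/\rho^2$, so $\psi\partial_\psi=-\tfrac12\rho\partial_\rho$ on them. An integration by parts gives

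$$
2\psi\mathcal M'=a+I_0-I_1-(n\hat W)_{\rho=1}.
$$

At the minimum, $\mathcal M'=0$ and $I_0+I_1\le\mathcal C$. Thus $(n\hat W)_{\rho=1}\ge a-\mathcal C>0$.

Outside the horizon, $r^2W=r^2(a+z)-\mathcal E(z)$, with

$$
\mathcal E=\frac{\mathcal C-4\mathcal P\sqrt{kz+z^2}}{1-2c_\ell z}.
$$

The term $r^2(a+z)$ increases with $r$. The function $\mathcal E$ has a convex numerator and a positive affine denominator, so its maximum on $[0,z_h]$ occurs at an endpoint. Both $\mathcal E(0)=\mathcal C$ and $\mathcal E(z_h)$ are smaller than $r_h^2(a+z_h)$. Hence $W>0$ throughout.

**Range II: either sign $\varsigma$, with $Qp\ne0$ and with $|\ell|$ and $\mathcal C/\rho_h^2$ sufficiently small.** Expanding $\mathcal M'$ gives

$$
\mathcal M'=\Big(\frac23k\psi+\frac27\psi^3\Big)[1+O(\delta)]-4\mathcal P\,[1+O(\delta)]\int_0^1x^2h'(\psi x^2)\,dx, \tag{11}
$$

where $\delta=k+\psi^2+\mathcal C$. This is negative for small $\psi>0$. Since $h'\le2\sqrt{k+y^2}$, it is positive at $\psi^2=10\mathcal P$. A minimum $\psi_0$ lies between these values, and $W$ is close to $1$.

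For $k\ll\mathcal P$ the integral in Eq. (11) tends to $2\psi/5$. Restoring units, we obtain

$$
z_h\simeq\frac{28}{5}\,\varsigma\,\frac{|Qp|}{r_h^2}. \tag{12}
$$

The size of the coupling has dropped out. A constant $\psi$ costs no $H^2$ energy, so both its source and its restoring force come from terms proportional to $\xi$. In particular, letting $\xi\to0$ at fixed $b_0$ gives Eq. (9) with

$$
W=1+z-\frac{Q^2+p^2-4|Qp\,z|}{r^2(1-2z)},\qquad z\neq0 . \tag{13}
$$

### D. Existence at nonzero coupling

Fix $\varsigma$, the charges and a value $\ell_0$ in Range I or II. We prove the following statement.

*For all $(\epsilon,\ell)$ sufficiently close to $(0,\ell_0)$, with $\epsilon>0$ and $\varsigma\ell>0$, the full equations (8) have a black hole solution with these charges and $\rho_h=1$. As $(\epsilon,\ell)\to(0,\ell_0)$, its mass converges and its metric converges in $C^2$ on compact exterior sets to Eq. (9) with $\psi=\psi_0$.*

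Choose a small closed interval $I$ around $\psi_0$ on which $\hat W$ is bounded below by a positive constant and at whose ends $\mathcal M'$ has opposite signs. These properties persist for $\ell$ near $\ell_0$. For $\psi_h\in I$ and a continuous function $\chi$ with $\|\chi\|=\sup_{\rho\ge1}\rho^{1/2}|\chi|\le N$, define successively

$$
\psi=\psi_h+\epsilon\int_1^\rho\chi\,d\rho,\qquad \ln n=-\int_\rho^\infty\Big(J+\frac\epsilon2\Gamma\chi^2\Big)\frac{d\rho}{\rho},\qquad G=\int_1^\rho n\hat W\,d\rho,
$$

$$
\mathcal S=\mathcal S_0+\frac{\epsilon G\Gamma_\psi\chi^2}{2\rho},\qquad \sigma=\int_1^\infty\mathcal S\,d\rho,\qquad
\mathcal T\chi=\frac{\rho}{G\Gamma}\Big(\frac{\sigma}{\rho^3}-\int_\rho^\infty\mathcal S\,d\rho\Big). \tag{14}
$$

A fixed point of $\mathcal T$ with $\sigma=0$ solves Eq. (8).

Take $\epsilon(1+N^2)$ small. Then $|\psi-\psi_h|\le2\epsilon N\rho^{1/2}$, so $y=O(\rho^{-3/2})$ and $\hat W$ remains bounded below. The inequalities $|h'|\le2\sqrt{k+y^2}$ and $|h''|\le3$ hold uniformly down to $k=0$. They give

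$$
J_\psi,\ \hat W_\psi=O(\rho^{-7/2}),\qquad J_{\psi\psi},\ \hat W_{\psi\psi}=O(\rho^{-4}),\qquad \Gamma_\psi=O(\rho^{-11/2}),\qquad \Gamma_{\psi\psi}=O(\rho^{-6}).
$$

It follows that $n\asymp1$, $G\asymp\rho-1$, $\Gamma\asymp\rho^{-2}$ and $\mathcal S=O(\rho^{-7/2})$, with constants independent of $N$.

The bracket in Eq. (14) vanishes at $\rho=1$. It is bounded by a constant times $\min(\rho-1,\rho^{-5/2})\sup\rho^{7/2}|\mathcal S|$, while its prefactor is of order $\rho^3/(\rho-1)$. Thus $\|\mathcal T\chi\|$ is bounded independently of $N$, and we take $N$ to be this bound.

Every occurrence of $\chi$ carries a factor $\epsilon$. By the same estimates, a change $\delta\chi$ alters $\ln n$, $\ln G$, $\ln\Gamma$ and $\rho^{7/2}\mathcal S$ by $O(\epsilon\|\delta\chi\|)$, uniformly in $\rho$. For small $\epsilon$, the map $\mathcal T$ is therefore a contraction. Its fixed point depends continuously on $\psi_h$.

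Equation (10) now gives $\sigma=\mathcal M'(\psi_h)+O(\epsilon)$. By the intermediate value theorem, $\sigma=0$ for some $\psi_h\in I$. The formula $\chi=\rho(G\Gamma)^{-1}\int_1^\rho\mathcal S\,d\rho$ gains one derivative at each iteration, since $\chi^2$ appears in $\mathcal S$ multiplied by $G$. The solution is consequently smooth up to the nondegenerate horizon.

Finally, $\psi'$ and $\psi''$ are $O(\epsilon)$ on compact exterior sets, and $I$ can be taken arbitrarily small. This proves convergence of the metric. The mass converges by dominated convergence.

### E. Absence of a branch with vanishing hair

The surviving hair is not an artifact of the branch chosen above. Fix $\rho_h=1$ and charges with $Qp\ne0$. *There is a $\delta>0$ such that no black hole with $\epsilon\le1$ and $|\ell|\le\delta$ has $|y|\le\delta$ throughout its exterior.*

Suppose there were one. Then $n$ is nondecreasing and $\hat W\le2$, so $0\le G/(\rho n)\le2$. We also have

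$$
J_y=\frac{16y^3}{(1+z)^3},\qquad \frac{\Lambda_y}{\Lambda}=\frac{4c_\ell\,y\,[k+y^2(2-z)]}{(1-2c_\ell z)(1-z^2)}.
$$

These give

$$
\mathcal S_0=n\,y_\psi\Big[(k+y^2)\,y\,\Xi-\frac{4\mathcal P}{\rho^2}(\Lambda h)_y\Big],
$$

where $y_\psi>0$, $(\Lambda h)_y\ge\sqrt{k+y^2}$, and $\Xi\ge0$ is bounded independently of $\delta$. For small $\delta$, it follows that $\mathcal S_0<0$ wherever $\psi\le2\delta$. This inequality holds at the horizon.

The last equation in (8) can be written as $\Pi'=\epsilon\mathcal S_0+(\Gamma_\psi\psi'/2\Gamma)\Pi$, with an integrable coefficient of $\Pi$. Starting from $\Pi(1)=0$, the function $\Pi$ becomes negative. Then $\psi$ decreases and $\mathcal S_0$ stays negative. After multiplication by the integrating factor, $\Pi$ is strictly decreasing, so it cannot tend to zero. This contradicts $\psi'=O(\rho^{-1/2})$.

## III. Weak gravitational lensing

### A. The bending integral

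Let $b$ be the ratio of angular momentum to energy, and put $U=1/\rho$. For the metric (7), define

$$
w^2=\frac{1-z}{1+z}\,\frac{nG}{\rho^3}.
$$

At large $b$, the azimuth swept by a ray with both ends at infinity is

$$
\Delta\phi=2\int_0^{1/b}\frac{\mathcal F(w)\,dw}{\sqrt{b^{-2}-w^2}},\qquad \mathcal F=n\,\frac{1-z}{1+z}\,\frac{dU}{dw}. \tag{15}
$$

A term $d_jw^j$ in $\mathcal F$ contributes $2d_jb^{-j}\int_0^{\pi/2}\sin^jx\,dx$. Lagrange inversion gives

$$
d_j=[U^j]\;n\,\frac{1-z}{1+z}\Big(\frac{U}{w}\Big)^{j+1}, \tag{16}
$$

where $[U^j]$ extracts the coefficient of $U^j$.

As in Ref. [13], we use $\widehat\alpha=\sqrt a\,\Delta\phi-\pi$, $\mu=M/a^{3/2}$, $q^2=\mathcal C/a^2$ and $\zeta=q^2/\mu^2$. The metric (2) has the Reissner–Nordström angle

$$
\widehat\alpha_0=\frac{4\mu}{b}+\frac{3\pi(5\mu^2-q^2)}{4b^2}+\cdots .
$$

### B. The fourth-order coefficient at arbitrary coupling

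Consider any black hole in the sense of Sec. II B, with no smallness assumption on $\epsilon$. The falloff conditions and Eq. (8) give $n=1+O(\rho^{-3})$, $G=a\rho+O(1)$ and

$$
\Pi'=\frac{2\epsilon k}{\rho^4}(\psi-\psi_\infty)+O(\rho^{-11/2}),\qquad \psi_\infty=\frac{2\mathcal P}{\sqrt k}.
$$

Put $x_1=\psi-\psi_\infty$ and $x_2=\rho^3\Pi/a$. Both are $O(\rho^{1/2})$, and

$$
\frac{dx_1}{d\ln\rho}=x_2+O(\rho^{-1/2}),\qquad \frac{dx_2}{d\ln\rho}=3x_2+2\epsilon|\ell|\,x_1+O(\rho^{-3/2}).
$$

The linear part has eigenvalues $-\nu$ and $3+\nu$, where $\nu>0$ and $\nu(\nu+3)=2\epsilon|\ell|$. The growth bound excludes the second mode. Variation of constants then gives $\psi\to\psi_\infty$ and $\rho\psi'\to0$, independently of the horizon data.

Set $Z=\varsigma\psi_\infty^2$ and $Y=4\sqrt k\,\mathcal P\psi_\infty$. Equations (6) and (8) yield

$$
n=1+o(U^4),\qquad z=ZU^4+o(U^4),\qquad \frac G\rho=a-2MU+\mathcal CU^2+\frac{(a-1)Z-Y}{3}U^4+o(U^4).
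$$

The first derivatives of the remainders are $o(U^3)$. Hence $\mathcal F$ has an expansion through $w^4$ with remainder $o(w^4)$. By Eq. (16), the coefficients $d_0,\dots,d_3$ are those of the metric (2), while $d_4$ changes by

$$
\delta d_4=a^{-5/2}\Big[3Z-\frac{5}{6a}\big((a-1)Z-Y\big)\Big]=\frac{(13a+5)Z+5Y}{6a^{7/2}} .
$$

Substituting $Z=4\mathcal P^2/(a\ell)$ and $Y=8\mathcal P^2$, we obtain

$$
\boxed{\ \widehat\alpha=\widehat\alpha_0+\frac{\pi(18+5\ell)(1-\ell)^3}{4\ell(1-2\ell)^2}\,\frac{Q^2p^2}{b^4}+o(b^{-4}).\ } \tag{17}
$$

The limit $\Delta\phi\to\pi/\sqrt a$ determines $\ell$. The orders $b^{-1}$ and $b^{-2}$ determine $M$ and $\mathcal C$, and the order $b^{-4}$ determines $Q^2p^2$. The normalized squared charges $q_e^2$ and $q_m^2$ are then the two roots of

$$
x^2-\mathcal Cx+\frac{Q^2p^2}{(1-\ell)^2(1-2\ell)}=0. \tag{18}
$$

Thus *the deflection function determines $\ell$, $M$ and the unordered pair $\{q_e,q_m\}$.* This is optimal, because Eq. (4) shows that no observable of the metric can remove the remaining discrete ambiguity.

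### C. The weak-coupling regime

When $\epsilon|\ell|$ is small, $\psi$ approaches $\psi_\infty$ very slowly, and Eq. (17) applies only for $\ln(b/\mu)\gg1/\nu$. The limits $b\to\infty$ and $\xi\to0$ do not commute. At fixed $b$, the estimates of Sec. II D show that the bending tends to that of Eqs. (9) and (13).

For this limiting metric, put $Z=\varsigma\psi_0^2$. Then $n=1+O(U^8)$, $z=ZU^4+O(U^8)$ and

$$
\frac G\rho=1-2MU+\mathcal CU^2-\frac45\varsigma|Qp|ZU^6+O(U^8).
$$

Equation (16) gives

$$
\widehat\alpha-\widehat\alpha_0=\frac{9\pi Z}{8b^4}+\frac{128MZ}{5b^5}+\frac{7\pi Z}{32b^6}\Big[25(9M^2-\mathcal C)+4\varsigma|Qp|\Big]+O(b^{-7}). \tag{19}
$$

No expansion in the charges has been made. Since $Z\ne0$, the fourth order determines $Z$ and the sign of $\xi$, and the sixth order determines $|Qp|$. The charges therefore remain separable in the limit where the conical deformation vanishes.

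## IV. Strong gravitational lensing

Near a nondegenerate photon sphere, the logarithmic expansion of Refs. [2,3] takes the form

$$
\Delta\phi=\bar a_\phi\Big[-\ln\Big(\frac{b}{b_{\rm ph}}-1\Big)+\mathcal C_{\rm obs}\Big]+o(1).
$$

Let $\theta_\infty$ be the critical angle and $s$ the offset of the first relativistic image from it. Let $\mathcal R_{\rm rel}$ be the flux of that image divided by the flux of all the later ones, and $\Delta\tau$ the delay per winding. For an observer at $r_O=\sqrt a\,R_O$, the leading-order observables of Ref. [13] are

$$
\mathcal G=\frac{\ln(1+\mathcal R_{\rm rel})}{2\pi}=\frac1{\bar a_\phi},\qquad
\mathcal K=\frac{\Delta\tau}{2\pi R_O\sin\theta_\infty},\qquad
\mathcal C_{\rm obs}=\ln\frac{s}{\theta_\infty}+\frac32\ln(1+\mathcal R_{\rm rel}),
$$

together with the shadow deviation $\delta_{\rm sh}=b_{\rm ph}/(3\sqrt3\mu)-1$.

In any static spherical metric, $\Delta\tau=2\pi b_{\rm ph}\sqrt{A_O}$ and $\sin\theta_\infty=b_{\rm ph}\sqrt{A_O}/r_O$, where $A_O=-g_{tt}(r_O)$ [4,13]. The relation $\mathcal K=\sqrt a$ therefore survives in the presence of hair. The other observables change.

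For the metric (9),

$$
r\frac{d}{dr}\ln\frac{A}{r^2}=\frac WA-\frac{3+z}{1+z},
$$

and at a photon sphere $\bar a_\phi^{-2}=-r^4(A/r^2)''/[2(1+z)]$. One further differentiation gives the exact photon-sphere relations

$$
A=\frac{(1+z)W}{3+z},\qquad b_{\rm ph}^2=\frac{r^2}{A},\qquad
\mathcal G^2=\frac{2W-rW'}{2(1+z)}+\frac{4zW}{(3+z)(1+z)^2}, \tag{20}
$$

where primes now denote derivatives with respect to $r$.

To obtain explicit coefficients, consider Range II and define

$$
\eta=\frac{\varsigma\psi_0^2}{(3\mu)^4}\simeq\frac{16}{81}z_h .
$$

The bound $\psi_0^2\le10\mathcal P\rho_h^2$ shows that $\eta=O(\zeta)$. To first order in $\ell$ and $\zeta$, we have $n=1$, $G=\rho f(\rho)$ and $w^2=(1-2z)f/\rho^2$. The first-order variations add, so the hair contribution can be computed on the Schwarzschild background.

The maximum of $w^2$ moves to $\rho_m=3\mu(1+4\eta/3)$, and $b_{\rm ph}=3\sqrt3\mu(1+\eta)$. Equation (20), with $W=1+z$, gives $\mathcal G=1+5\eta/3$. With $x=\rho_m/\rho$, we also find

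$$
1-b_{\rm ph}^2w^2=(1-x)^2D(x),\qquad D=1+2x-2\eta x^2(2x^3+x^2-1).
$$

Subtracting the logarithmic part of the bending integral gives

$$
\mathcal C_{\rm obs}=\ln[2D(1)]+2\int_0^1\left[\frac{1-2\eta x^4}{1-2\eta}\sqrt{\frac{D(1)}{D(x)}}-1\right]\frac{dx}{1-x}.
$$

The coefficient of $\eta$ is

$$
-\frac43+2\sqrt3\int_0^1\left[\frac{x^3+x^2+x+3/2}{\sqrt{1+2x}}-\frac{1}{6(1+2x)^{3/2}}\right]dx=\frac{1002-296\sqrt3}{105}.
$$

Adding the $\ell$ and $\zeta$ terms of Ref. [13], we obtain

$$
\begin{aligned}
\delta_{\rm sh}&=-\frac\zeta6+\eta,\qquad \mathcal K=1+\frac\ell2,\qquad \mathcal G=1+\frac\ell2-\frac\zeta9+\frac53\eta,\\
\mathcal C_{\rm obs}&=\ln\big[216(7-4\sqrt3)\big]-\frac{2(3-\sqrt3)}9\zeta+\frac{1002-296\sqrt3}{105}\eta .
\end{aligned} \tag{21}
$$

The errors are $O[(|\ell|+\zeta)^2]$, together with terms that vanish as $\epsilon\to0$.

## V. Reconstruction and observational bounds

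### A. Recovering both charges

The first three relations in Eq. (21) are independent. With the mass and distance calibrated, they give

$$
\boxed{\ \ell=2(\mathcal K-1),\qquad \zeta=6(\mathcal G-\mathcal K)-10\,\delta_{\rm sh},\qquad \eta=\mathcal G-\mathcal K-\frac23\delta_{\rm sh}.\ } \tag{22}
$$

The fourth relation provides a consistency test. Since $\rho_h\simeq2\mu$, the hair condition (11) converts $\eta$ into the product of the charges:

$$
\frac{|Qp|}{\mu^2}\simeq\frac{2\bar\psi\,(7k+3\bar\psi^2)}{21\int_0^1x^2h'(\bar\psi x^2)\,dx},\qquad \bar\psi=\frac94\sqrt{|\eta|},\qquad k\simeq|\ell| . \tag{23}
$$

Solar System tests limit $|\ell|$ to about $10^{-10}$ [7], so the regime of most interest is $|\ell|\ll|Qp|/\mu^2\ll1$. There Eq. (23) reduces to

$$
\eta=\frac{112}{405}\,\varsigma\,\frac{|Qp|}{\mu^2},\qquad
\frac{(|Q|\pm|p|)^2}{\mu^2}=\zeta\pm\frac{405}{56}|\eta| . \tag{24}
$$

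Equations (22) and (24) determine the larger and the smaller of $|Q|$ and $|p|$. They also give the sign of $\xi$, even when $\ell$ is too small to measure through $\mathcal K$.

### B. Consequences for charge bounds

Write $\sin2\beta=2|Qp|/(Q^2+p^2)$. In the regime of Eq. (24),

$$
\delta_{\rm sh}=-\frac\zeta6\Big(1-\frac{112}{135}\varsigma\sin2\beta\Big),\qquad
9(\mathcal K-\mathcal G)=\zeta\Big(1-\frac{56}{27}\varsigma\sin2\beta\Big). \tag{25}
$$

Table I compares three cases that are indistinguishable in the metric (2).

**Table I.** Leading response at equal mass and equal total squared charge.

| Charges | $\delta_{\rm sh}/\zeta$ | $(\mathcal G-\mathcal K)/\zeta$ |
|---|---|---|
| purely electric or purely magnetic | $-1/6$ | $-1/9$ |
| $Q^2=p^2$, $\xi>0$ | $-23/810$ | $+29/243$ |
| $Q^2=p^2$, $\xi<0$ | $-247/810$ | $-83/243$ |

The estimator $\zeta\simeq9(\mathcal K-\mathcal G)$ of Ref. [13] thus has a relative error of order unity for comparable charges. For $\xi>0$ and $\sin2\beta>27/56$ it is negative. Such a dyon violates the condition $\mathcal G\le\mathcal K$ proposed there as a test of the model.

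Shadow bounds are also affected. For $\xi>0$, a limit $\delta_{\rm sh}\ge-d$ in the small-charge regime implies only $\zeta\le810d/23$ if the charge ratio is unknown, rather than $\zeta\le6d$. The limits $\zeta\lesssim0.70$–$0.85$ quoted in Ref. [13] for Sgr A\* and M87\* should accordingly be read as limits for $Qp=0$. They lie outside the linear regime, so extending them to dyons requires Eq. (20) and the full condition $\mathcal M'=0$. We have not carried out that fit.

## VI. Conclusion

We found that the dyonic Kalb–Ramond metric used in recent lensing studies fails one component of the two-form equation, and we constructed black holes that satisfy the complete system. Their hair is sourced by the product of the charges and cannot vanish uniformly as the coupling is removed. The weak-coupling geometry differs from Reissner–Nordström already at second order in the charges.

This hair removes the continuous electric–magnetic degeneracy of Ref. [13]. At arbitrary coupling, the weak-deflection function determines both normalized charges up to signs and exchange, which is all that the metric contains. At weak coupling and small charge, the same information follows in closed form from three strong-lensing observables.

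The construction has definite limits. It imposes $X=0$ with a linear multiplier; the obstruction holds for every potential, but we have not proved existence for a smooth potential of finite stiffness. We have not established uniqueness or stability, and instabilities are known in related two-form models [15]. The amplitude $b_m$ scales as $|\xi|^{-1/2}$, so higher-order operators absent from Eq. (1) could change the weak-coupling limit. Finally, the observables refer to minimally coupled radiation around a nonrotating source. Rotation and the nonminimal propagation of the gauge field are natural subjects for further work.
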